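\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=21 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}{\smallsetminus}

\title[An explicit basis of the regular singular Galois group]{An explicit basis of the regular singular\\ differential Galois group of $\C(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wibmer's theorem that the regular singular differential equations over $\C(x)$, taken together, have a free proalgebraic differential Galois group on $|\C|$ generators. A basis is given by analytic continuation along straight loops whose base point tends to infinity on a parabola.
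\end{abstract}

\maketitle

\section{Introduction}

Consider all regular singular differential equations over $\C(x)$ whose finite singularities lie in a given set $X\subseteq\C$, and let $\Gamma_X$ be their differential Galois group. The table compares the classical case of a finite set with the general case.

\medskip
\noindent
\begin{tabularx}{\textwidth}{c|X|X}
 & $X$ finite & $X$ arbitrary \\ \hline
1 & $\Gamma_X$ is free on $X$, by the Riemann--Hilbert correspondence. & $\Gamma_X$ is free on $X$, by a theorem of Wibmer \cite[Thm.~4.4 and Cor.~4.5]{Wib24}. \\ \hline
2 & A basis is given by the straight loops from a general base point around the points of $X$. & \hfil ? \\
\end{tabularx}
\medskip

In the left column, 1 is proved by way of 2. We supply the missing entry, after which the same route works in the right column. Let $f$ be a solution of a regular singular equation, defined on some upper half-plane, and let $c\in\C$. Continue $f$ from the point $t+it^2$ straight towards $c$, once counterclockwise around a small circle centered at $c$, and straight back. The result is the same for all large real $t$. We call it $\gamma_c(f)$.

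\begin{theoremA}[Theorem \ref{theo: main}]
For every $X\subseteq\C$, the proalgebraic group $\Gamma_X$ is free with basis $(\gamma_c)_{c\in X}$. In particular, the group $\Gamma_\C$, which belongs to the family of all regular singular equations over $\C(x)$, is free on a set of cardinality $|\C|$.
\end{theoremA}

The freeness of $\Gamma_\C$ is the main theorem of \cite{Wib24}. It is a differential counterpart of Douady's theorem \cite{Dou64} on the absolute Galois group of $\C(x)$. Our contribution is the basis and the proof that comes with it.

Wibmer's proof\footnote{Our description and numbering follow the arXiv version of \cite{Wib24}. We have not compared it with the journal version.} has two stages. For $X\neq\C$, he fixes a base point outside $X$ and selects, by a compactness argument, generators of the groups $\pi_1(\C\sm S)$ that are compatible as $S$ runs through the finite subsets of $X$. He then computes the limit of the proalgebraic completions. For $X=\C$ no base point is left, and he appeals to the characterization of free proalgebraic groups by rank and embedding problems \cite[Thms.~3.24 and 3.42]{Wib20}. Embedding problems also underlie the recent work of Bell and Wibmer \cite{BW26} over countable fields of constants.

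Here the absence of a base point and the need for compatible generators are both dealt with by one observation: a parabola meets a line at most twice. A point running to infinity on a parabola is therefore eventually in general position with respect to any given finite set, and it stays so. This lets us check the universal property directly, for all $X$ at once. We need no compactness argument, Tannakian duality, ranks or embedding problems. Apart from basic Picard--Vessiot theory and van Kampen's theorem, we use only the theorems of Schlesinger and Plemelj. Each concerns a single equation, and both are part of the Riemann--Hilbert correspondence from which \cite{Wib24} starts.

Several ingredients are borrowed. The theorems of Schlesinger and Plemelj were combined in \cite{TT79} to solve the inverse problem over $\C(x)$. Straight loops from a general point are a standard basis for the fundamental group of a punctured plane. Our moving base point is a variant of Deligne's tangential base points \cite[\S15]{Del89}. Continuation along straight paths, with a rule for passing collinear singularities, is also familiar from \'Ecalle's alien calculus; see \cite[Sec.~2.2]{KS25}.

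\medskip

Section 2 fixes notation and states the classical results. The automorphisms $\gamma_c$ are constructed in Section 3, and Section 4 shows that they form a basis.

\section{Preliminaries and Notation}

\subsection{Free proalgebraic groups}

A \emph{proalgebraic group} is an affine group scheme over $\C$. It is \emph{algebraic} if it is of finite type. An algebraic group is reduced and embeds as a closed subgroup into some $\Gl_n$. A proalgebraic group is the projective limit of its algebraic quotients.

A family $(g_c)_{c\in X}$ of $\C$-points of a proalgebraic group $G$ \emph{converges to $1$} if, in each algebraic quotient of $G$, only finitely many $g_c$ have non-trivial image. We use the notion of freeness of \cite[Def.~2.1]{Wib24}.

\begin{defi}\label{defi: free}
A proalgebraic group $\Gamma$ is \emph{free on $X$}, with \emph{basis} $(\gamma_c)_{c\in X}$ in $\Gamma(\C)$, if this family converges to $1$ and the following holds. Whenever $(g_c)_{c\in X}$ converges to $1$ in a proalgebraic group $G$, exactly one morphism $\Gamma\to G$ sends $\gamma_c$ to $g_c$ for all $c\in X$.
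\end{defi}

\subsection{Differential Galois theory}

Our reference is \cite[Ch.~1]{vdPS03}. Put $K=\C(x)$, with derivation $\frac{d}{dx}$. For a finite set $S\subseteq\C$, let
$$H_S=\{z\in\C \mid \im z>\im c \text{ for all } c\in S\}$$
be the half-plane above $S$ (so $H_\emptyset=\C$). Let $\M$ be the direct limit, under restriction, of the fields of meromorphic functions on the sets $H_S$. It is a differential field extension of $K$ with constants~$\C$.

A matrix $A\in K^{n\times n}$ is holomorphic on some $H_S$. Hence the equation $y'=Ay$ has a \emph{fundamental matrix} $Y\in\Gl_n(\M)$, that is, $Y'=AY$. It is unique up to right multiplication by $\Gl_n(\C)$. The field $L_A\subseteq\M$ generated over $K$ by the entries of $Y$ is a Picard--Vessiot extension for the equation. Its differential Galois group $G_A$ is an algebraic group whose $\C$-points are the differential automorphisms of $L_A/K$. The rule
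\begin{equation}\label{eq: embedding}
\sigma\mapsto Y^{-1}\sigma(Y)
\end{equation}
defines a closed embedding of algebraic groups $G_A\to\Gl_n$. If $L_A\subseteq L_B$, restriction is a surjective morphism $G_B\to G_A$.

\subsection{Regular singular differential equations}

A point $c\in\C$ is \emph{regular} for $A$ if, for some $F\in\Gl_n(K)$, the matrix $FAF^{-1}+F'F^{-1}$ has no pole at $c$. It is \emph{regular singular} if one can achieve a pole of order at most one. At $\infty$, one first rewrites the equation in the coordinate $1/x$. We call $A$ \emph{regular singular} if it is so at every point of $\C\cup\{\infty\}$. The finite set of points of $\C$ that are not regular for $A$ is denoted by $S_A$.

(The definitions in \cite{Wib24} allow $F\in\Gl_n(\C((u)))$, where $u$ is the local coordinate. The notions are the same. Indeed, a long enough truncation of such an $F$ equals $UF$ with $U\in\Gl_n(\C[[u]])$, and transforming by $U$ preserves both conditions on the pole.)

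For $X\subseteq\C$, let $\F_X$ be the set of regular singular matrices $A$, of any size, with $S_A\subseteq X$. This set is closed under block sums, and $L_{A\oplus B}=L_AL_B$. So the Picard--Vessiot extension of the family $\F_X$ and its differential Galois group are
$$L_X=\bigcup_{A\in\F_X}L_A \qquad\text{and}\qquad \Gamma_X=\varprojlim_{A\in\F_X}G_A,$$
where the union is directed. The $\C$-points of $\Gamma_X$ are the differential automorphisms of $L_X/K$. The coordinate ring of $\Gamma_X$ is the directed union of those of the $G_A$, while the coordinate ring of an algebraic group is finitely generated. Therefore
\begin{equation}\label{eq: factor}
\text{every morphism from $\Gamma_X$ to an algebraic group factors through some $G_A$, $A\in\F_X$.}
\end{equation}

Now let $S\subseteq\C$ be finite and $A\in\F_S$. Near a regular point, the equation has a meromorphic fundamental matrix, namely $F^{-1}$ times a holomorphic one. So the elements of $L_A$ can be continued meromorphically along all paths in $\C\sm S$. In particular, they are single-valued meromorphic functions on the simply connected set $H_S$, and each is determined by its germ at any point $b\in H_S$. Continuation along a loop based at $b$ fixes $K$, respects the field operations and the derivation, and multiplies $Y$ on the right by an invertible constant matrix. This gives the \emph{monodromy homomorphism}
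$$\mu_A\colon\pi_1(\C\sm S,b)\to G_A(\C),$$
where paths are composed from right to left. We need two classical facts about it; see \cite[Thms.~5.8 and 5.15]{vdPS03}.

\begin{theo}\label{theo: classical}
Let $S\subseteq\C$ be finite and $b\in H_S$.
\begin{enumerate}
\item[(a)] \textup{(Schlesinger)} For every $A\in\F_S$, the image of $\mu_A$ is Zariski dense in $G_A$.
\item[(b)] \textup{(Plemelj)} For every homomorphism $\rho\colon\pi_1(\C\sm S,b)\to\Gl_n(\C)$, there is an $A\in\F_S$ with a fundamental matrix $Y$ such that $\mu_A(\ell)(Y)=Y\rho(\ell)$ for all $\ell\in\pi_1(\C\sm S,b)$.
\end{enumerate}
\end{theo}

Part (b) is the weak form of the Riemann--Hilbert problem: $A$ is not required to have simple poles.

\section{Compatible systems of loops}

Let $S\subseteq\C$ be finite. We call a point $b$ \emph{good} for $S$ if $b\in H_S$ and $b$ lies on no real line through two distinct points of $S$. For such a $b$ and for $c\in S$, let $\ell(b,c)$ be the loop that runs from $b$ straight towards $c$ until it is at distance $\varepsilon$ from $c$, goes once counterclockwise around the circle $|z-c|=\varepsilon$, and returns straight to $b$. Here $\varepsilon>0$ is smaller than the distances from $c$ to $b$ and to the other points of $S$. The loop avoids $S$, and its class in $\pi_1(\C\sm S,b)$ does not depend on $\varepsilon$.

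The following lemma is standard.

\begin{lemma}\label{lemma: basis}
If $b$ is good for $S$, then $\pi_1(\C\sm S,b)$ is the free group with basis $(\ell(b,c))_{c\in S}$.
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. The closed rays $R_c=\{b+s(c-b)\mid s\geq1\}$, $c\in S$, are pairwise disjoint because $b$ is good. The open sets
$$W=\C\sm\bigcup_{d\in S}R_d \qquad\text{and}\qquad W_c=\C\sm\bigcup_{d\in S,\ d\neq c}R_d$$
are star-shaped about $b$, hence homeomorphic to the plane. So $\pi_1(W_c\sm\{c\},b)$ is infinite cyclic. It is generated by $\ell(b,c)$, taken with small $\varepsilon$, since this loop has winding number one about $c$. The sets $W_c\sm\{c\}$ cover $\C\sm S$, and any two or more of them intersect in the simply connected set $W$. By van Kampen's theorem \cite[Thm.~1.20]{Hat02}, $\pi_1(\C\sm S,b)$ is the free product of their fundamental groups.
\end{proof}

No single point is good for all $S$, so we let the base point move.

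\begin{prop}\label{prop: gamma}
There are differential automorphisms $\gamma_c$ of $L_\C/K$, one for each $c\in\C$, with the following property. Every finite set $S\subseteq\C$ has a good point $b$ such that, for all $A\in\F_S$,
\begin{equation}\label{eq: gamma}
\gamma_c|_{L_A}=\begin{cases}\mu_A(\ell(b,c)) & \text{if } c\in S,\\ \id & \text{if } c\notin S.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For real $t$ put $b_t=t+it^2$. A real line contains $b_t$ for at most two values of $t$, and $\im b_t\to\infty$ as $t\to\infty$. So for each finite $S$ there is a $t_S$ such that $b_t$ is good for $S$ for all $t\geq t_S$.

Let $c\in S$ and $A\in\F_S$. We claim that $\mu_A(\ell(b_t,c))$ is the same for all $t\geq t_S$. Let $t_S\leq t_1<t_2$. Drawn with a common small radius, the loops $\ell(b_t,c)$ for $t_1\leq t\leq t_2$ form a continuous family in $\C\sm S$. Hence $\ell(b_{t_1},c)$ is homotopic, with fixed base point, to $p^{-1}\ell(b_{t_2},c)\,p$, where $p$ is the arc of the parabola from $b_{t_1}$ to $b_{t_2}$. This arc lies in $H_S$, where every $f\in L_A$ is single-valued. Continuation along $p$ therefore takes the germ of $f$ at $b_{t_1}$ to the germ of $f$ at $b_{t_2}$, and the claim follows.

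Now let $c\in\C$ and $f\in L_\C$. Choose $A\in\F_\C$ with $f\in L_A$ and a finite set $S\supseteq S_A\cup\{c\}$, and define
$$\gamma_c(f)=\mu_A(\ell(b_t,c))(f)\qquad (t\geq t_S).$$
This does not depend on $(A,S)$. Indeed, given two choices, take $t$ large enough and $\varepsilon$ small enough for both. Then both values arise by continuing the same germ along the same loop. So $\gamma_c$ is a well-defined map that restricts to a differential automorphism of each $L_A/K$. It is therefore a differential automorphism of the directed union $L_\C$.

Given $S$, take $b=b_{t_S}$. The first case of \eqref{eq: gamma} holds by definition. In the second case $c\notin S_A$, so the loops defining $\gamma_c|_{L_A}$ are contractible in $\C\sm S_A$ and act trivially on $L_A$.
\end{proof}

\section{Main result}

Each $\gamma_c$ stabilizes every $L_A$. It thus restricts to an element of $\Gamma_X(\C)$, which we again call $\gamma_c$.

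\begin{theo}\label{theo: main}
For every subset $X$ of $\C$, including $X=\C$, the proalgebraic group $\Gamma_X$ is free on $X$ with basis $(\gamma_c)_{c\in X}$.
\end{theo}

\begin{proof}
Let $A\in\F_X$ and apply Proposition \ref{prop: gamma} to the finite set $S=S_A\subseteq X$. It shows that only finitely many $\gamma_c$ have non-trivial image in $G_A$. By \eqref{eq: factor}, the family $(\gamma_c)_{c\in X}$ therefore converges to $1$. Together with Lemma \ref{lemma: basis}, it also shows that the images of the $\gamma_c$, $c\in X$, generate the image of $\mu_A$. So, by Theorem \ref{theo: classical}(a),
\begin{equation}\label{eq: dense}
\text{the images of the $\gamma_c$, $c\in X$, generate a dense subgroup of $G_A$ for every $A\in\F_X$.}
\end{equation}

Let $(g_c)_{c\in X}$ converge to $1$ in a proalgebraic group $G$. We must show that exactly one morphism $\Gamma_X\to G$ sends each $\gamma_c$ to $g_c$. Suppose first that $G$ is algebraic, say a closed subgroup of $\Gl_n$.

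\emph{Uniqueness.} By \eqref{eq: factor} and directedness, two such morphisms factor through a common $G_A$. They agree by \eqref{eq: dense}.

\emph{Existence.} The set $S=\{c\in X\mid g_c\neq1\}$ is finite. Let $b$ be the good point for $S$ given by Proposition \ref{prop: gamma}. By Lemma \ref{lemma: basis}, there is a homomorphism $\rho\colon\pi_1(\C\sm S,b)\to\Gl_n(\C)$ with $\rho(\ell(b,c))=g_c$ for $c\in S$. Choose $A\in\F_S\subseteq\F_X$ and $Y$ for $\rho$ as in Theorem \ref{theo: classical}(b). The two cases of \eqref{eq: gamma} give
$$\gamma_c(Y)=Yg_c\qquad\text{for all } c\in X.$$
So the composition $\Gamma_X\to G_A\to\Gl_n$ of the projection with \eqref{eq: embedding} sends $\gamma_c$ to $g_c$ for all $c\in X$. It factors through the closed subgroup $G$ by \eqref{eq: dense}.

In general, write $G=\varprojlim G_j$ as the limit of its algebraic quotients. For each $j$, exactly one morphism $\Gamma_X\to G_j$ sends every $\gamma_c$ to the image of $g_c$. By uniqueness, these morphisms are compatible. Their limit is the unique morphism $\Gamma_X\to G$ that sends every $\gamma_c$ to $g_c$.
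\end{proof}

\begin{rem}
The bases for different sets fit together. If $X\subseteq X'$, then by \eqref{eq: gamma} the restriction $\Gamma_{X'}\to\Gamma_X$ sends $\gamma_c$ to $\gamma_c$ for $c\in X$ and to $1$ for $c\in X'\sm X$.
\end{rem}

\subsection{Open Questions}

Wibmer asks in \cite[Sec.~4.1]{Wib24} whether $\Gamma_X$ is still free when $\C$ is replaced by any algebraically closed field $k$ of characteristic zero. The answer is yes for countable $k$ \cite{BW26}. To our knowledge, the question is open when $k$ is neither countable nor isomorphic to $\C$. Our basis is defined by analytic continuation, and the argument above does not address those fields.

\end{document}
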